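\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{\bf Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Universally Koszul algebras]{The absolutely Koszul property of universally Koszul algebras, and Bogomolov's freeness conjecture}
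\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is universally Koszul if all its ideals generated by linear forms have linear resolutions. We construct, over every finite field, a universally Koszul algebra which is not absolutely Koszul. For quotients of exterior algebras, we show that universal Koszulness forces the defining ideal to have a linear resolution exactly when the base field is infinite. The method also applies to Galois groups. For a field with all $p$-power roots of unity and finitely many $p$-th power classes, we prove that Bogomolov's freeness conjecture holds after a finite extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $R$ a commutative standard graded $k$-algebra. The Koszul property asks that one module, the residue field, have a linear free resolution. There are two well-studied ways of asking for more. Following Conca \cite{Con}, $R$ is {\it universally Koszul} if every ideal generated by linear forms has a linear resolution. Following Iyengar and R\"omer \cite{IR}, $R$ is {\it absolutely Koszul} if every finitely generated graded module has finite linearity defect, so that some syzygy of it is a Koszul module.

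The standard source of absolutely Koszul algebras is a theorem of Herzog and Iyengar \cite[Theorem 5.9]{HI}. It covers the Koszul algebras with the {\it Backelin--Roos property}, that is, those which receive a surjective Golod map from a complete intersection. Such algebras need not be universally Koszul, as $\Q[x,y,z]/(x^2,y^2,z^2)$ shows. The two notions are discussed side by side in \cite[Section 4]{CDR}, and to our knowledge the reverse implication has remained open.

\begin{quest}
\label{quest_main}
Is every universally Koszul algebra absolutely Koszul?
\end{quest}

The known results point to a positive answer. Koszul algebras with $\dim_kR_2\le 3$ are absolutely Koszul by work of Ahangari Maleki and \c{S}ega \cite{AS}. So are algebras with a linear form $l$ such that $l^2=0$ and $l\mm=\mm^2$, where $\mm$ is the graded maximal ideal \cite{AIS}. The monomial case was settled by Conca, Iyengar, Nguyen and R\"omer.

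\begin{prop}[\cite{CINR}]
Every universally Koszul algebra defined by monomials has the Backelin--Roos property, and hence is absolutely Koszul.
\end{prop}

Our first result answers Question \ref{quest_main} in the negative.

\begin{thm}
\label{thm_counter}
Let $k$ be a field with $q$ elements and put $e=3(q^2+q+1)$. There is a commutative universally Koszul $k$-algebra with Hilbert series $1+et+et^2$ which is \emph{not} absolutely Koszul. In particular, it does not have the Backelin--Roos property.
\end{thm}

Universally Koszul algebras over finite fields arise in Galois theory. Let $F$ be a field of characteristic different from a prime $p$, containing all roots of unity of $p$-power order, and let $G$ be its maximal pro-$p$ Galois group. Then $H^*(G,\F_p)=\Lambda/J$, where $\Lambda$ is an exterior algebra. Min\'a\v{c}, Palaisti, Pasini and T\^an \cite{MPPT} conjecture that this algebra is universally Koszul when $F^\times/F^{\times p}$ is finite. Positselski \cite{Pos} conjectures that $J$ has a linear resolution over $\Lambda$, which is the skew-commutative counterpart of the Backelin--Roos property. He shows that this would imply his form of {\it Bogomolov's freeness conjecture} \cite{Bo}: the closed commutator subgroup $[G,G]$ is a free pro-$p$ group. In this setting we can say exactly when one Koszul condition implies the other.

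\begin{thm}
\label{thm_exterior}
The following are equivalent for a field $k$:
\begin{enumerate}[\quad\rm(1)]
\item $k$ is infinite;
\item whenever $\Lambda$ is an exterior algebra on a finite-dimensional $k$-vector space and $J\subseteq\Lambda_{\ge2}$ is a graded ideal with $\Lambda/J$ universally Koszul, $J$ has a $2$-linear resolution over $\Lambda$.
\end{enumerate}
\end{thm}

So Positselski's conjecture is not a formal consequence of universal Koszulness over $\F_p$. What $\F_p$ lacks is a general linear form. A Galois group, however, has $\Z_p$-valued characters, and there are enough of these to choose a general one. This leads to the next theorem. When $F^\times/F^{\times p}$ is finite, Quadrelli and Weigel \cite{QW} deduced Bogomolov's conjecture from Efrat's elementary type conjecture. Our result needs no unproved hypothesis.

\begin{thm}
\label{thm_Galois}
Let $F$ and $G$ be as above. Assume that $F^\times/F^{\times p}$ is finite and non-trivial, and let $n$ be the cohomological dimension of $G$.
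\begin{enumerate}[\quad\rm(1)]
\item Some open subgroup $U$ of $G$ has a closed normal free pro-$p$ subgroup with quotient $\Z_p^{n-1}$. In particular, $[V,V]$ is free for every open $V\subseteq U$.
\item The Euler characteristic $\chi(G)=\sum_i(-1)^i\dim H^i(G,\F_p)$ is at most $0$.
\end{enumerate}
\end{thm}

Thus Bogomolov's conjecture holds for all sufficiently large finite $p$-extensions of $F$. We do not prove it for $F$ itself. Nor do we decide Question \ref{quest_main} for commutative algebras over infinite fields.

The proof of Theorem \ref{thm_counter} uses an idea of Nguyen \cite{Ng}, who used it to study Veronese rings and Segre products. Suppose that $l_1l_2=0$ and that the annihilator of each of the linear forms $l_1,l_2$ is the direct sum of the ideal generated by the other and a non-linear part. Then the non-linear part is reproduced at every step of the resolution of $(l_1)$. For Theorem \ref{thm_counter} we build an algebra in which such a pair exists over a cubic extension of $k$, while every linear form over $k$ is too special to have a non-linear annihilator. For Theorem \ref{thm_exterior} we observe that, over an infinite field, the excess in the annihilator of a general linear form cannot be generated from lower degrees. For Theorem \ref{thm_Galois} we consider a character $\phi$ and the rank of $H_2(\Ker\phi)$. For a suitable $\phi$ this rank is reproduced in full in every open subgroup, and the norm residue theorem then forces it to vanish.

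Choosing a finite index subgroup and a general character in this way is in the spirit of Kielak's virtual fibring theorem \cite{Ki}, and of the work of Fisher, Linton and S\'anchez-Peralta on coherence of discrete groups \cite{FLS}. The use of Iwasawa algebras to make normalized ranks integral follows Farkas and Linnell \cite{FL}.

Section \ref{sect_background} collects the facts that we use. The algebras of Theorem \ref{thm_counter} are constructed in Section \ref{sect_finite}. Theorems \ref{thm_exterior} and \ref{thm_Galois} are proved in Sections \ref{sect_infinite} and \ref{sect_Galois}, and we end with two questions.

\section{Background}
\label{sect_background}

\subsection{Linearity defect}
Let $R$ be a commutative standard graded $k$-algebra and $M$ a finitely generated graded module with minimal free resolution $P$. The {\it linear part} $\linp^RP$ is obtained by deleting the entries of degree at least $2$ from the matrices of $P$. The {\it linearity defect} is
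\[
\lind_RM=\sup\{i: H_i(\linp^RP)\neq0\},
\]
and $M$ is a {\it Koszul module} if $\lind_RM=0$. It follows from the definition that the $d$-th syzygy of $M$ is Koszul if $\lind_RM\le d$, and that direct summands of Koszul modules are Koszul. A Koszul module generated in a single degree has a linear resolution \cite[Proposition 1.5]{HI}.

We need the following case of Nguyen's criterion, and recall its proof.

\begin{lem}[{\cite[Corollary 3.3]{Ng}}]
\label{lem_criterion}
Let $l_1,l_2$ be non-zero linear forms of $R$. Assume that $0:l_1=(l_2)\oplus K_2$ and $0:l_2=(l_1)\oplus K_1$, where $K_1,K_2$ are non-zero graded ideals contained in $R_{\ge2}$. Then $\lind_R(l_1)=\infty$.
\end{lem}
\begin{proof}
The first syzygy of $(l_i)$ is $(0:l_i)(-1)$, which has a minimal generator of degree at least $3$. So neither $(l_1)$ nor $(l_2)$ is Koszul. By induction, every syzygy of $(l_1)$ has a shift of one of these ideals as a direct summand. Hence no syzygy of $(l_1)$ is Koszul.
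\end{proof}

\subsection{Universally Koszul algebras}
Let $R$ be either a commutative standard graded algebra or a graded quotient of a finitely generated exterior algebra. Call an ideal {\it linear} if it is generated by linear forms. By \cite{Con}, and \cite{MPPT} in the skew-commutative case, $R$ is universally Koszul if and only if
\begin{equation}
\label{eq_colon}
I:l\ \text{ is linear for every linear ideal $I$ and every linear form $l\notin I$.}
\end{equation}
This condition passes to quotients by linear ideals. For a graded module $M$ we write $\reg_RM=\sup\{j-i:\Tor^R_i(k,M)_j\ne0\}$.

\subsection{Galois groups}
\label{subsect_Galois}
Subgroups of pro-$p$ groups are closed and homomorphisms are continuous. We write $H^i(H)$ and $H_i(H)$ for cohomology and homology with coefficients in $\F_p$; they are Pontryagin dual. We put $\Omega(H)=\F_p[[H]]$. Recall that $\cd H\le n$ if and only if $H^{n+1}(H)=0$, and that $H$ is free if and only if $\cd H\le1$. For these facts and for compact $\Omega(H)$-modules, see \cite{NSW}.

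Let $F$ and $G$ be as in the introduction. Every subgroup $H$ of $G$ is the maximal pro-$p$ Galois group of its fixed field $L$. This has two consequences.
\begin{enumerate}[\quad\rm(G1)]
\item The algebra $H^*(H)$ is a quotient of the exterior algebra on $H^1(H)$. This follows from the norm residue theorem of Rost and Voevodsky \cite{Vo}; see \cite{Qu}. Squares of classes of degree one vanish because $-1\in L^{\times p}$.
\item The group $H/[H,H]$ is torsion-free. Indeed, by Kummer theory its dual is the divisible group $L^\times\otimes\Q_p/\Z_p$.
\end{enumerate}
If $F^\times/F^{\times p}$ is finite, then $G$ is finitely generated, and $H^*(G)$ is finite by (G1). We also need the following result.

\begin{thm}[Ardakov--Brown \cite{AB}]
\label{thm_AB}
If $Q$ is a torsion-free $p$-adic analytic pro-$p$ group, then the noetherian ring $\Omega(Q)$ is a domain.
\end{thm}

\section{Algebras over finite fields}
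\label{sect_finite}

In this section $k$ has $q$ elements and $n=q^2+q+1$. Let $X=k^3$. Let $\ell_1,\ldots,\ell_n$ represent the non-zero linear functionals on $X$ up to scalars, with $\ell_1,\ell_2,\ell_3$ the coordinate functionals. Take symbols $u_{ij}$ and $t_{ij}$ for $1\le i\le n$ and $1\le j\le3$. Let $T$ be the vector space with basis $\{t_{ij}\}$, and put
\[
Y=\Bigl\{\sum_{i,j}c_{ij}u_{ij}:\ \sum_{i=1}^nc_{ij}=0\text{ for }j=1,2,3\Bigr\}.
\]
Define a bilinear product $X\times Y\to T$ by
\[
x\cdot\sum_{i,j}c_{ij}u_{ij}=\sum_{i,j}c_{ij}\,\ell_i(x)\,t_{ij}.
\]
Since $\ell_i$ and $\ell_{i'}$ are independent for $i\neq i'$, we have
\begin{equation}
\label{eq_span}
X\cdot(u_{ij}-u_{i'j})=kt_{ij}\oplus kt_{i'j}\qquad\text{for }i\ne i'.
\end{equation}
In particular $XY=T$.

Consider the graded space $k\oplus(X\oplus Y)\oplus T$, in degrees $0,1,2$, and declare $X^2=Y^2=0$. Setting $yx=xy$ for $x\in X$ and $y\in Y$ gives a commutative algebra $R$. Setting $yx=-xy$ gives a quotient $A$ of the exterior algebra on $X\oplus Y$. Both are generated in degree one and have Hilbert series $1+et+et^2$, where $e=3+3(n-1)=3n$.

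\begin{prop}
\label{prop_universal}
The algebras $R$ and $A$ are universally Koszul.
\end{prop}
\begin{proof}
We claim that for every linear form $l=x+y$, with $x\in X$ and $y\in Y$, the linear forms annihilating $l$ generate an ideal containing $T$.

If $x=0$, then $Y$ annihilates $l$, and $XY=T$. Assume that $x\ne0$. The set $\Sigma=\{i:\ell_i(x)=0\}$ has $q+1\ge2$ elements. For distinct $i,i'\in\Sigma$, the form $u_{ij}-u_{i'j}$ annihilates $l$. By \eqref{eq_span}, we obtain $t_{ij}$ for all $i\in\Sigma$ and all $j$.

Next put $l^*=x-y$ in $R$, and $l^*=l$ in $A$. Then $l^*l=0$. For $i\notin\Sigma$ and $i'\in\Sigma$ we have
\[
l^*\cdot(u_{ij}-u_{i'j})=\ell_i(x)\,t_{ij}\neq0.
\]
This gives the remaining $t_{ij}$ and proves the claim.

Now let $I$ be a linear ideal and $l\notin I$ a linear form. The proper ideal $I:l$ contains $0:l$. By the claim, its linear forms generate its whole component of degree $2$. There is nothing in higher degrees, so \eqref{eq_colon} holds.
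\end{proof}

The proof used that every non-zero $x\in X$ is a zero of some $\ell_i$. This fails over an extension field. Let $k'$ be the extension of $k$ of degree $3$, and let $\theta\in k'\setminus k$. Write $R',X',Y',T'$ for the extensions of scalars to $k'$. Put
\[
x=(1,\theta,\theta^2)\in X',\qquad y=(u_{21}-u_{11})+(u_{32}-u_{12})\in Y',\qquad l_\pm=x\pm y.
\]

\begin{prop}
\label{prop_annihilator}
In $R'$ there are equalities
\[
0:l_+=(l_-)\oplus(t_{13}),\qquad 0:l_-=(l_+)\oplus(t_{13}).
\]
\end{prop}
\begin{proof}
As $1,\theta,\theta^2$ are independent over $k$, no $\ell_i(x)$ is zero. Define $\pi:T'\to k'^3$ by
\[
\pi\Bigl(\sum_{i,j}c_{ij}t_{ij}\Bigr)=\Bigl(\sum_i\frac{c_{ij}}{\ell_i(x)}\Bigr)_{j=1,2,3}.
\]
Multiplication by $x$ maps $Y'$ isomorphically onto $\Ker\pi$. For $x'=(a_1,a_2,a_3)\in X'$ we compute
\begin{equation}
\label{eq_pi}
\pi(x'y)=(a_2\theta^{-1}-a_1,\ a_3\theta^{-2}-a_1,\ 0).
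\end{equation}

For $x'\in X'$ and $y'\in Y'$ we have $l_\pm(x'+y')=xy'\pm x'y$. If this is zero, then \eqref{eq_pi} gives $x'=cx$ for some $c\in k'$. Then $x(y'\pm cy)=0$, so $y'=\mp cy$. Since $l_+l_-=0$, the linear forms in $0:l_\pm$ are exactly the multiples of $l_\mp$.

By \eqref{eq_pi} again,
\[
l_+R'_1=l_-R'_1=\Ker\pi+X'y=\pi^{-1}(k'\oplus k'\oplus0).
\]
This is a hyperplane of $T'$ which does not contain $t_{13}$. As $T'\subseteq0:l_\pm$, the equalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
The algebra $R$ is universally Koszul by Proposition \ref{prop_universal}. Let $M=l_+R'$. By Proposition \ref{prop_annihilator} and Lemma \ref{lem_criterion}, $\lind_{R'}M=\infty$.

The ring $R'$ is a free $R$-module with a finite basis in degree $0$. So $M$ is finitely generated over $R$, and its minimal free resolution over $R'$ is also a minimal free resolution over $R$, with the same linear part. Hence $\lind_RM=\infty$, and $R$ is not absolutely Koszul. The last assertion follows from \cite[Theorem 5.9]{HI}.
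\end{proof}

\begin{rem}
The algebra $R'$ is not universally Koszul, since $0:l_+$ is not linear. Thus universal Koszulness is not preserved by finite extensions of the base field. The pair $x\pm y$ is modelled on the one used in \cite{Ng} for Roos's algebra $k[a,b]/(a,b)^2\otimes_kk[c,d]/(c,d)^2$ from \cite{Roos}.
\end{rem}

\section{Algebras over infinite fields}
\label{sect_infinite}

The next lemma is a classical observation on spaces of matrices of bounded rank; see \cite{Fl}.

\begin{lem}
\label{lem_general}
Let $k$ be infinite, and let $A$ be a commutative standard graded algebra or a graded quotient of a finitely generated exterior algebra. Let $l\in A_1$ be such that $\dim_klA_1$ is maximal. Then $A_1\cdot(0:l)_1\subseteq lA_1$.
\end{lem}
\begin{proof}
Let $lv_1,\ldots,lv_r$ be a basis of $lA_1$. Suppose that $ly=0$ and $ay\notin lA_1$ for some $a,y\in A_1$. The elements
\[
(l+\lambda a)v_1,\ \ldots,\ (l+\lambda a)v_r,\ ay
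\]
are independent for $\lambda=0$, and hence for some $\lambda\neq0$ in $k$. Since $(l+\lambda a)y=\lambda ay$, they all lie in $(l+\lambda a)A_1$. This contradicts the choice of $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exterior}]
(1) $\Rightarrow$ (2): Let $A=\Lambda/J$. We show that $\reg_\Lambda A\le1$ by induction on $\dim_kA_1$. The case $A=k$ is clear. Otherwise choose $l\ne0$ as in Lemma \ref{lem_general}. The module $(0:l)/(l)$ is generated in degree $1$ by \eqref{eq_colon}, and it is killed by $A_1$ by the lemma. Hence it is isomorphic to $k(-1)^b$ for some $b\ge0$.

Put $\overline\Lambda=\Lambda/(l)$ and $\overline A=A/(l)$. The resolution $\cdots\xrightarrow{l}\Lambda(-1)\xrightarrow{l}\Lambda$ of $\overline\Lambda$ gives
\[
\Tor^\Lambda_0(\overline\Lambda,A)=\overline A,\qquad \Tor^\Lambda_j(\overline\Lambda,A)\cong k(-j-1)^b\quad\text{for }j\ge1.
\]
Consider the change of rings spectral sequence
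\[
E^2_{ij}=\Tor_i^{\overline\Lambda}\bigl(k,\Tor_j^\Lambda(\overline\Lambda,A)\bigr)\Longrightarrow\Tor^\Lambda_{i+j}(k,A).
\]
For $j\ge1$, the term $E^2_{ij}$ is concentrated in internal degree $i+j+1$, because $\overline\Lambda$ is Koszul. The term $E^2_{i0}$ lives in internal degrees at most $i+1$, by the induction hypothesis for $\overline A$. Therefore $\reg_\Lambda A\le1$. As $J\subseteq\Lambda_{\ge2}$, this means that $J$ has a $2$-linear resolution.

(2) $\Rightarrow$ (1): Let $k$ be finite, and let $A=\Lambda/J$ be the universally Koszul algebra of Section \ref{sect_finite}. We use the Hilbert series obstruction of \cite{CINR}. If $J$ had a $2$-linear resolution, then with $\beta_i=\dim_k\Tor_i^\Lambda(k,A)$ we would get
\[
\frac{1-et+et^2}{(1-t)^e}=1-\sum_{i\ge1}\beta_it^{i+1}.
\]
The series converges for $0\le t<1$, and its value there is at most $1$. But the left-hand side tends to $+\infty$ as $t\to1^-$. This is a contradiction.
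\end{proof}

\begin{rem}
Let $R$ be a commutative universally Koszul algebra over an infinite field, with $R_2\neq0=R_3$. Take $l$ as in Lemma \ref{lem_general}. Then $R_2=R_1(0:l)_1\subseteq lR_1$. In particular $(0:l)_1\ne0$, so $\dim_kR_2<\dim_kR_1$. Hence the Hilbert series in Theorem \ref{thm_counter} can occur only over finite fields.
\end{rem}

\section{Galois groups}
\label{sect_Galois}

In this section $F$ and $G$ are as in Theorem \ref{thm_Galois}. We say that a subgroup $H$ of $G$ has {\it finite higher cohomology} if $H^i(H)$ is finite for all $i\ge2$. We do not ask that $H$ be finitely generated. The group $G$ has this property, and it passes to open subgroups. The plan is to lower the cohomological dimension one step at a time, by passing to the kernel of a well-chosen character, while keeping the higher cohomology finite.

Fix a subgroup $H\neq1$ with finite higher cohomology. Let $C$ be the minimal resolution of $\F_p$ by free compact $\Omega(H)$-modules. Each $C_i$ is a product of copies of $\Omega(H)$, and the product is finite for $i\ge2$. For a subgroup $N$ of $H$, the complex of coinvariants $C_N$ computes $H_*(N)$.

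Let $\mathcal U$ be the non-empty set of open normal subgroups of $G$ which do not contain $H$. For $U\in\mathcal U$ put
\[
H_U=H\cap U,\qquad N_U=H\cap[U,U],\qquad Z_U=H_U/N_U.
\]

\begin{lem}
\label{lem_rank}
Let $U\in\mathcal U$.
\begin{enumerate}[\quad\rm(1)]
\item We have $Z_U\cong\Z_p^m$ for some $m\ge1$, and the number
\[
r(U)=\frac{\rank_{\Omega(Z_U)}H_2(N_U)}{[H:H_U]}
\]
is a non-negative integer.
\item Let $\phi:U\to\Z_p$ be a homomorphism which is non-zero on $H_U$, and put $N=H_U\cap\Ker\phi$. Then
\[
\rank_{\Omega(H_U/N)}H_2(N)\ge[H:H_U]\,r(U),
\]
and equality holds for some such $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1): First, $G/[U,U]$ is torsion-free. Indeed, suppose that $g^p\in[U,U]$, and let $V=\langle U,g\rangle$. Then $g^p\in[V,V]$, so $g\in[V,V]$ by (G2). As $V/U$ is cyclic, $[V,V]\subseteq U$. Hence $V=U$ and $g\in[U,U]$.

It follows that $Q=H/N_U$ is torsion-free, and $Q\neq1$ because $H\not\subseteq U$. Its open normal subgroup $Z=Z_U$ embeds in the finitely generated free $\Z_p$-module $U/[U,U]$. So $Z\cong\Z_p^m$ with $m\ge1$, and $\Omega(Q)$ is a noetherian domain by Theorem \ref{thm_AB}.

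Invert the non-zero $Q$-invariant elements of $\Omega(Z)$, which are central in $\Omega(Q)$. Every non-zero element of $\Omega(Z)$ divides the product of its $Q/Z$-conjugates, so $\Omega(Z)$ becomes its field of fractions. The ring $\Omega(Q)$ becomes a domain of dimension $[Q:Z]=[H:H_U]$ over this field, and hence a division ring. Therefore the $\Omega(Z)$-rank of a finitely generated $\Omega(Q)$-module is a multiple of $[H:H_U]$. This applies to $H_2(N_U)$, which is a subquotient of $(C_2)_{N_U}$.

For (2): View $C_{N_U}$ as a complex of free $\Omega(Z)$-modules, with differentials $\partial_i$. Its terms in degrees $2$ and $3$ have finite rank, and
\[
\rank H_2(N_U)=\rank(C_2)_{N_U}-\rank\partial_2-\rank\partial_3.
\]
Here the rank of a matrix is the largest size of a non-zero minor. The complex $C_N$ is obtained by applying $\Omega(Z)\to\Omega(H_U/N)$ to all matrix entries, and the same formula holds for it. Ranks of matrices can only drop, which proves the inequality.

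For equality, choose a non-zero minor of largest size in each of $\partial_2$ and $\partial_3$, taking the minor $1$ for a zero matrix. Let $f$ be their product. We need a $\phi$ under which $f$ stays non-zero. Let $z_1,\ldots,z_m$ be a basis of $Z$, so that $\Omega(Z)=\F_p[[s_1,\ldots,s_m]]$ with $s_j=z_j-1$. Let $\alpha$ be the lexicographically smallest exponent occurring in $f$. Choose powers $w_1,\ldots,w_m$ of $p$ with
\[
w_m=1\qquad\text{and}\qquad w_j>\sum_{i>j}\alpha_iw_i\quad\text{for all }j.
\]
The surjection $\psi:Z\to\Z_p$ with $\psi(z_j)=w_j$ induces the map $s_j\mapsto s^{w_j}$ to $\Omega(\Z_p)=\F_p[[s]]$. Among the monomials of $f$, the one with exponent $\alpha$ is the only one whose image has least degree. So the image of $f$ is non-zero. Some non-zero multiple of $\psi$ extends to $U/[U,U]$. It has the same kernel on $Z$ as $\psi$, and gives the required $\phi$.
\end{proof}

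The next proposition plays the role of Lemma \ref{lem_general}.

\begin{prop}
\label{prop_character}
There are $U\in\mathcal U$ and a homomorphism $\phi:U\to\Z_p$, non-zero on $H_U$, such that $N=H_U\cap\Ker\phi$ has finite higher cohomology. If $\cd H\ge2$, then moreover $\cd N<\cd H$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_rank}(1), we can choose $U\in\mathcal U$ with $r(U)$ minimal. Choose $\phi$ giving equality in Lemma \ref{lem_rank}(2). Let $\gamma$ generate $\Gamma=H_U/N\cong\Z_p$. Put $s=\gamma-1$ and $S=\Omega(\Gamma)=\F_p[[s]]$.

For an open subgroup $W$ of $H_U$ and a finite $\Omega(W)$-module $M$, set
\[
h(W,M)=\rank_SH_2(W,S\otimes_{\F_p}M),\qquad h(W)=h(W,\F_p).
\]
Here $W$ acts diagonally, and it acts on $S$ through $\Gamma$. These homology modules are finitely generated over $S$, since $C_2$ has finite rank. Let $\Gamma_W$ be the image of $W$ in $\Gamma$. As $S$ is free over $\Omega(\Gamma_W)$, Shapiro's lemma gives
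\begin{equation}
\label{eq_Shapiro}
h(W)=\rank_{\Omega(\Gamma_W)}H_2(N\cap W),\qquad h(W')=h(W,\F_p[W/W'])
\end{equation}
for $W'$ open in $W$. The function $h(W,-)$ is subadditive on short exact sequences, and all composition factors of $M$ are trivial. Hence
\begin{equation}
\label{eq_subadd}
h(W,M)\le h(W)\dim M,\qquad h(W')\le[W:W']\,h(W).
\end{equation}

\textsf{Step 1}: We claim that $h(W)=[H_U:W]\,h(H_U)$ for every open $W\subseteq H_U$.

Choose $V\in\mathcal U$ with $V\subseteq U$ and $H_V\subseteq W$. Apply Lemma \ref{lem_rank}(2) to $V$ and $\phi|_V$. By \eqref{eq_Shapiro} and the choice of $U$ and $\phi$,
\[
h(H_V)\ge[H:H_V]\,r(V)\ge[H:H_V]\,r(U)=[H_U:H_V]\,h(H_U).
\]
On the other hand, \eqref{eq_subadd} gives
\[
h(H_V)\le[W:H_V]\,h(W)\le[H_U:H_V]\,h(H_U).
\]
So equality holds throughout, and the claim follows.

\textsf{Step 2}: Write $B=H^*(N)$. We claim that $aB^1$ is finite for every $a\in B^1$.

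Let $a\ne0$. By continuity of cohomology, $a$ extends to a homomorphism $\tilde a:W\to\F_p$ for some open $W$ with $N\subseteq W\subseteq H_U$. Let $W'=\Ker\tilde a$, and let
\[
0\longrightarrow\F_p\longrightarrow M\longrightarrow\F_p\longrightarrow0
\]
be the extension of $W$-modules with class $\tilde a$. Then $M$ is a quotient of $\F_p[W/W']$ by a submodule of dimension $p-2$. By Step 1, \eqref{eq_Shapiro} and subadditivity,
\[
p\,h(W)=h(W')\le h(W,M)+(p-2)\,h(W).
\]
Thus $h(W,M)\ge2h(W)$. Now the exact sequence
\[
H_2(W,S)\longrightarrow H_2(W,S\otimes M)\longrightarrow H_2(W,S)\xrightarrow{\ \delta\ }H_1(W,S)
\]
shows that $\Img\delta$ has rank zero. Being finitely generated over $S$, it is finite.

As a $W$-module, $S$ is a finite direct sum of copies of $\Omega(W/N)$. By Shapiro's lemma, $\delta$ is a direct sum of copies of the connecting map $H_2(N)\to H_1(N)$ of the restricted extension. Up to sign, that map is dual to multiplication by $a$ from $B^1$ to $B^2$. This proves the claim.

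\textsf{Step 3}: We show that $B^i$ is finite for $i\ge2$.

The group $\Gamma$ acts on $B$ by algebra automorphisms, and each element of $B$ is killed by a power of $s$. Since $\cd\Gamma=1$, the Hochschild--Serre spectral sequence gives injections
\begin{equation}
\label{eq_HS}
B^i/sB^i\hookrightarrow H^{i+1}(H_U).
\end{equation}
In particular $B^1/sB^1$ is finite. Choose a finite $\Gamma$-stable subspace $B_0$ with $B^1=B_0+sB^1$, and an integer $c$ with $s^cB_0=0$. Put $D=s^cB^1$. Then
\[
sD=D\qquad\text{and}\qquad B^1=B_0+D.
\]
Let $a\in B^1$, and choose $j$ such that $\gamma^{p^j}$ fixes $a$. Multiplication by $a$ commutes with $\gamma^{p^j}-1=s^{p^j}$. So $s^{p^j}$ maps $aD$ onto itself. It also acts nilpotently on $aD$, which is finite by Step 2. Hence $aD=0$, and therefore $B^1D=0$.

By (G1), $B$ is generated by $B^1$. So for $i\ge2$ the space $B^i$ is spanned by products of $i$ elements of $B_0$, and it is finite.

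\textsf{Step 4}: Assume that $d=\cd H\ge2$. Then $B^d=sB^d$ by \eqref{eq_HS}. As $B^d$ is finite and $s$ acts nilpotently on it, $B^d=0$. Hence $\cd N<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Galois}]
For (1): If $n=1$, take $U=G$. Otherwise apply Proposition \ref{prop_character} to $H=G$, then to the resulting subgroup $N$, and so on until the cohomological dimension is at most $1$. We obtain open subgroups $U_1,\ldots,U_m$ of $G$, with $m\le n-1$, and homomorphisms $\phi_j:U_j\to\Z_p$ such that $P=\bigcap_j\Ker\phi_j$ is free.

Put $U=\bigcap_jU_j$. Then $P$ is the kernel of $(\phi_1,\ldots,\phi_m):U\to\Z_p^m$, so $U/P\cong\Z_p^{m'}$ with $m'\le n-1$. Since $n=\cd U\le\cd P+m'$, we get $m'=n-1$. For $V\subseteq U$, the group $[V,V]$ lies in $P$, and so it is free.

For (2): Apply Proposition \ref{prop_character} to $H=G$. Then $C_N$ is a finite complex of free $S$-modules, whose $i$-th term has rank $[G:U]\dim H_i(G)$. Its homology is finite in all degrees other than $1$. Hence
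\[
[G:U]\,\chi(G)=-\rank_SH_1(N)\le0.\qedhere
\]
\end{proof}

\begin{rem}
The algebra $A$ of Section \ref{sect_finite} has Euler characteristic $1-e+e=1$. By Theorem \ref{thm_Galois}(2), for $k=\F_p$ it is not the Galois cohomology of any field as in that theorem, although it is universally Koszul.
\end{rem}

Two questions remain. The first is the commutative analogue of the positive half of Theorem \ref{thm_exterior}. Our proof does not carry over, because it uses $l^2=0$ for a general linear form $l$.

\begin{quest}
Is every commutative universally Koszul algebra over an infinite field absolutely Koszul?
\end{quest}

A positive answer to the second would give Bogomolov's conjecture for $F$ itself.

\begin{quest}
Can one always take $U=G$ in Theorem \ref{thm_Galois}?
\end{quest}

\end{document}
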